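\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Osc{\operatorname{Osc}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}

\begin{document}
\title{Super-diffusivity in a multi-scale shear flow\\ from a variance identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ben Arous and Owhadi on the super-diffusivity of a planar Brownian motion carried by a shear flow with stream function $h(x_1)=\sum_{n\geq0}\gamma_nh_n(x_1/R_n)$, where the $h_n$ are periodic and $\gamma_n$, $R_n$ increase geometrically. The variance of the displacement is written as the integral of a square, and a difference of two moving averages extracts one scale from that square. No correlation between scales has to be estimated. A single argument, with explicit constants, covers both the bounded velocity fields and the unbounded ones, among them the Kolmogorov spectrum.
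\end{abstract}

\tableofcontents

\section{Introduction}
A tracer in a turbulent fluid meets larger and larger eddies as it spreads, and since L. F. Richardson \cite{Ric26} its apparent diffusivity has been expected to increase with the scale of observation. Shear flows are the simplest setting in which this can be proved. The enhancement of diffusion by a single scale of shear goes back to G. I. Taylor \cite{Tay53}. For random shear flows with a power-law spectrum see M. Avellaneda and A. Majda \cite{AvMa90} and the survey of A. Majda and P. Kramer \cite{MaKr99}. Beyond steady shear flows, homogenization has been iterated over infinitely many scales by S. Armstrong and V. Vicol \cite{ArVi} and by S. Armstrong, A. Bou-Rabee and T. Kuusi \cite{ABK}.

G. Ben Arous and H. Owhadi \cite{BO} studied a deterministic shear flow made of infinitely many periodic scales with bounded ratios. They proved two-sided super-diffusive bounds at finite times, from a fixed starting point and without self-similarity. The difficulty is the lower bound, because the displacements produced by different scales might cancel. In \cite{BO} this is excluded by estimating their correlations. For bounded velocities (Theorem 3.1 there) the proof uses an induction on effective diffusivities, a division of the scales into three classes, and mixing inequalities for the intermediate scale. For unbounded velocities (Theorem 3.3 there) a second proof couples two Brownian motions at a stopping time and splits the correlation into seven terms. We know of no other proof of these theorems.

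Our aim is to prove both theorems by one argument in which these correlations never appear. It has two steps. First, the variance of the displacement is a Gaussian space-time average of $(h-P_uh)^2$, where $h$ is the stream function and $P_u$ the heat semigroup. This integrand is nonnegative, so it suffices to bound a local $L^2$ norm of $h-P_uh$ from below. Second, the difference of the moving averages over two consecutive periods at most doubles local $L^2$ norms, and turns $h$ into a single one of its scales up to a small error.

The tools are classical. The variance identity is a case of the formula of J. M. C. Clark \cite{Cla70} and D. Ocone \cite{Oco84}; see \cite{VVBS} for identities of this kind for general Markov processes. Isolating one term of a lacunary series by a convolution is a standard way to study Weierstrass functions, see J. Johnsen \cite{Joh10}. The closest precedent for our second step is due to D. Wei \cite[Lemma 5.2]{Wei}, who used finite differences to bound from below the local $L^2$ oscillation of a Weierstrass stream function, in a work on enhanced dissipation. Our upper bound follows the splitting into small and large scales of \cite{BO}. What is new is the proof of the lower bound. It relies only on It\^o's formula and isometry and on Parseval's identity.

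\section{The model}
We keep the setting of \cite{BO}. Let $\omega$ be a standard Brownian motion in $\R^2$ and let $y$ solve
\begin{equation}\label{sde}
dy_t=d\omega_t-\nabla\Gamma(y_t)\,dt,\qquad y_0=0,\qquad
\Gamma(x_1,x_2)=\begin{pmatrix}0&h(x_1)\\-h(x_1)&0\end{pmatrix}.
\end{equation}
The drift is $-\nabla\Gamma=(0,h'(x_1))$, and the stream function is
\begin{equation}\label{series}
h=\sum_{n=0}^\infty f_n,\qquad f_n(x)=\gamma_nh_n(x/R_n).
\end{equation}
The profiles $h_n$ are smooth and $1$-periodic, with
\[
h_n(0)=0,\qquad \Var(h_n)=1,\qquad
K_0=\sup_n\Osc(h_n)<\infty,\qquad K_1=\sup_n\|h_n'\|_\infty<\infty.
\]
Here $\Osc(f)=\sup f-\inf f$, and the mean $\bar f$ and variance $\Var(f)$ of a periodic function refer to the uniform probability on a period. We take $R_0=\gamma_0=1$. The ratios $r_n=R_n/R_{n-1}$ are integers. The infima and suprema over $n\geq1$ of $r_n$ and of $\gamma_n/\gamma_{n-1}$ satisfy
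\[
2\leq\rho_{\min}\leq r_n\leq\rho_{\max}<\infty,\qquad
1<\gamma_{\min}\leq\gamma_n/\gamma_{n-1}\leq\gamma_{\max}<\infty.
\]
Either of the following hypotheses makes the series converge.

\begin{Hypothesis}\label{H1}
$\rho_{\min}>\gamma_{\max}$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
$\rho_{\min}^2>\gamma_{\max}$, $h_n'(0)=0$ for all $n$, and $K_2=\sup_n\|h_n''\|_\infty<\infty$.
\end{Hypothesis}

Throughout, $j\in\{1,2\}$ is the number of the hypothesis in force. The bounds $\|f_n^{(j)}\|_\infty\leq K_j\gamma_nR_n^{-j}$ are summable, and the derivatives of $f_n$ of order less than $j$ vanish at $0$. Hence \eqref{series} converges locally in $C^j$ and $h^{(j)}$ is bounded.

Write $b_t=\omega_t\cdot e_1$ and
\[
X_t(f)=\int_0^tf'(b_s)\,ds .
\]
The solution of \eqref{sde} is $y_t=(b_t,\ \omega_t\cdot e_2+X_t(h))$. The two coordinates of $\omega$ being independent,
\begin{equation}\label{reduction}
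\E\big[(y_t\cdot e_2)^2\big]=t+\E\big[X_t(h)^2\big]\geq\Var\big(X_t(h)\big).
\end{equation}

\section{Main results}
\subsection{Under either hypothesis}
\begin{theorem}\label{main}
Let $j\in\{1,2\}$. Assume Hypothesis $j$ and
\begin{equation}\label{sep}
\rho_{\min}^{\,j}\geq4K_j\gamma_{\max}.
\end{equation}
Then for every integer $p\geq0$ and every $\lambda\geq1$,
\begin{align}
\E\big[(y_t\cdot e_2)^2\big]&\geq\tfrac1{360}\,t\gamma_p^2&&\text{if }t\geq R_p^2,\label{lower}\\
\E\big[(y_t\cdot e_2)^2\big]&\leq C(\lambda)\,t\gamma_p^2&&\text{if }t\leq\lambda R_{p+1}^2,\label{upper}
\end{align}
where $C(\lambda)=1+\big(4K_0(1-\gamma_{\min}^{-1})^{-1}+2\lambda K_j\gamma_{\max}\big)^2$.
\end{theorem}

The lower bound rests on the following identity, in which $P_uf(x)=\E[f(x+b_u)]$.

\begin{proposition}\label{identity}
If $f\in C^1(\R)$ and $f'$ grows at most linearly, then
\[
\Var\big(X_t(f)\big)=4\int_0^t\E\Big[\big(f-P_{t-s}f\big)(b_s)^2\Big]\,ds .
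\]
\end{proposition}

The theorems of \cite{BO} follow from Theorem \ref{main} by choosing $p$. To state them, set
\[
\nu_-=\frac{\ln\gamma_{\min}}{\ln\rho_{\max}},\qquad
\nu_+=\frac{\ln\gamma_{\max}}{\ln\rho_{\min}}.
\]

\subsection{Under Hypothesis \ref{H1}}
\begin{theorem}\label{thm1}
Assume Hypothesis \ref{H1} and $\rho_{\min}\geq4K_1\gamma_{\max}$. For all $t>1$ we have $\E[(y_t\cdot e_2)^2]=t^{1+\nu(t)}$ with
\[
\nu_--\frac{\ln(360\gamma_{\max}^2)}{\ln t}\leq\nu(t)\leq\nu_++\frac{\ln C(1)}{\ln t}.
\]
\end{theorem}

This contains \cite[Theorem 3.1]{BO}, with $\rho_0=4K_1\gamma_{\max}$ and $t_0=1$. Indeed the exponents given there are the two outer terms of
\[
\frac{\ln\gamma_{\min}}{\ln\rho_{\max}+\ln(\gamma_{\max}/\gamma_{\min})}\leq\nu_-\leq\nu_+\leq
\frac{\ln\gamma_{\max}}{\ln\rho_{\min}+\ln(\gamma_{\min}/\gamma_{\max})}.
\]

\subsection{Under Hypothesis \ref{H2}}
The next two statements are Theorems 3.3 and 3.4 of \cite{BO}, with explicit constants that depend only on the parameters allowed there. For $z>2$ let
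\[
\Lambda(z)=16(1+K_0^2)\big(1-(z-1)^{-1}\big)^{-2}.
\]

\begin{theorem}\label{thm2}
Assume Hypothesis \ref{H2}, $\gamma_{\min}\geq z>2$ and $\rho_{\min}^2/\gamma_{\max}\geq4K_2$. For $t>\Lambda(z)$ define
\[
p(t)=\max\{n\geq0:\Lambda(\gamma_{\min})R_n^2<t\},\qquad
\nu(t)=\ln\gamma_{p(t)}/\ln R_{p(t)}.
\]
Then, with $C_2=1+\big(8K_0+2\Lambda(z)K_2\gamma_{\max}\big)^2$ and $C_4=\big(360\Lambda(z)^2\rho_{\max}^4\big)^{-1}$,
\begin{align}
\tfrac1{360}\,t\gamma_{p(t)}^2&\leq\E\big[(y_t\cdot e_2)^2\big]\leq C_2\,t\gamma_{p(t)}^2,\label{two-a}\\
C_4\,t^{1+\nu(t)}&\leq\E\big[(y_t\cdot e_2)^2\big]\leq C_2\,t^{1+\nu(t)}.\label{two-b}
\end{align}
When $p(t)=0$ the quotient defining $\nu(t)$ is $0/0$ and may be given any value in $[0,2]$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume Hypothesis \ref{H2} with $R_n=\rho^n$ and $\gamma_n=\rho^{\alpha n}$, where $0<\alpha<2$. If $\rho^{2-\alpha}\geq4K_2$, then for all $t\geq1$
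\[
(360\rho^4)^{-1}\,t^{1+\alpha}\leq\E\big[(y_t\cdot e_2)^2\big]\leq C(1)\,t^{1+\alpha}.
\]
\end{theorem}

\paragraph*{Remark}
The condition $\gamma_{\min}>2$ is kept in Theorem \ref{thm2} only to match the statement in \cite{BO}. Theorem \ref{main} does not need it. The Kolmogorov spectrum is the case $\alpha=4/3$.

\subsection{Physical interpretation}
This subsection and the next are complements, not used in the proofs of the theorems above.

The bound \eqref{lower} has no upper limit on $t$. Once the tracer has had time to cross one period of a scale, the diffusivity due to that scale is acquired, up to an absolute factor, and the other scales can never remove it.

This diffusivity is the one predicted by homogenization. The periodic flow with stream function $H^p=f_0+\dots+f_p$ has the classical effective diffusivity $D_p=1+4\Var(H^p)$ along $e_2$. With $\epsilon=4K_1\big(\rho_{\min}(\gamma_{\min}-1)\big)^{-1}$ one has
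\begin{equation}\label{eff}
\Big|D_p-1-4\sum_{n=0}^p\gamma_n^2\Big|\leq4\epsilon\sum_{n=0}^p\gamma_n^2.
\end{equation}
This is \cite[Theorem 3.2]{BO}, and we check it in Subsection \ref{sec:eff}. For $\epsilon<1$, Theorem \ref{main} therefore says that the mean squared displacement is of order $tD_p$ when $R_p^2\leq t\leq R_{p+1}^2$.

\paragraph*{Cancellation between scales}
The telescoping construction of \cite[Section 3.2]{BO} shows that \eqref{sep} is optimal up to the factor $4$. Take an integer $\rho\geq2$, a number $1<\gamma<\rho^j$, and $R_n=\rho^n$, $\gamma_n=\gamma^n$. Let
\[
h_n(x)=c\big(w(x)-\gamma^{-1}w(\rho x)\big),\qquad w(x)=1-\cos2\pi x,\qquad c=\sqrt{2/(1+\gamma^{-2})}.
\]
Hypothesis $j$ holds and $K_j\leq\sqrt2(2\pi)^j(1+\rho^j/\gamma)\leq112\rho^j/\gamma$. But $h(x)=-c\gamma^{-1}w(\rho x)$ is bounded, so the mean squared displacement is $O(t)$ by \eqref{bounded} below. Thus $4$ cannot be replaced by $1/112$ in \eqref{sep}.

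\subsection{Remark: unbounded ratios}
The proof of Theorem \ref{main} never uses $\rho_{\max}$. For a given $p\geq1$ it uses the size of the ratios only through $r_n^j\geq4K_j\gamma_{\max}$ for $n\geq p$. Take for instance $j=1$, $\gamma_n=\gamma^n$ and $R_n=R_{n-1}\lfloor\rho^{n^\alpha}/R_{n-1}\rfloor$ with $\gamma,\rho,\alpha>1$. Then $\rho^{n^\alpha}/2\leq R_n\leq\rho^{n^\alpha}$, so $r_n\to\infty$ and \eqref{lower}, \eqref{upper} hold for all $p$ from some $p_0$ on.

The function $\beta(t)=2\big(\ln t/(2\ln\rho)\big)^{1/\alpha}$ equals $2p+O(1)$ on $[R_p^2,R_{p+1}^2]$. On $[1,R_{p_0}^2]$ the mean squared displacement is of order $t$, by \eqref{reduction} and \eqref{upper}. Hence it is of order $t\gamma^{\beta(t)}$ for all $t\geq1$. As $K_0\leq K_1$, the constants depend only on $\rho,\gamma,\alpha,K_1$. This is \cite[Theorem 3.5]{BO}.

\section{Proof of Theorem \ref{main}}
\subsection{Notations}
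For $\ell\geq0$ define the moving average
\[
A_\ell f(x)=\int_{-1/2}^{1/2}f(x+\ell v)\,dv .
\]
If $\ell>0$ is a period of $f$, then $A_\ell f=\bar f$. By Taylor's formula, whose linear term averages to zero when $j=2$,
\begin{equation}\label{taylor}
\|f-A_\ell f\|_\infty\leq\tfrac14\ell^j\|f^{(j)}\|_\infty .
\end{equation}
Taking $f=h_n$ and $\ell=1$ shows that $K_j\geq4$.

Fix $p$ and write $h=H+T$, with $H=\sum_{n\leq p}f_n$ and $T=\sum_{n>p}f_n$. By \eqref{sep}, each term of the sequence $\gamma_nR_n^{-j}$ is at most $1/(4K_j)\leq1/2$ times the previous one. Therefore
\begin{equation}\label{tail}
\|T^{(j)}\|_\infty\leq2K_j\gamma_{p+1}R_{p+1}^{-j}\leq\tfrac12\gamma_pR_p^{-j}.
\end{equation}

\subsection{One scale suffices: proof of the lower bound \eqref{lower}}
Let $\phi=f_p-\bar f_p$, which has period $R_p$, mean zero and mean square $\gamma_p^2$. Let
\[
Q=A_{R_{p-1}}-A_{R_p},
\]
with the convention $R_{-1}=0$. The following lemma, proved in Subsection \ref{sec:filter}, says that $Q$ picks out the scale $p$.

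\begin{lemma}\label{filter}
The function $\eta=Qh-\phi$ satisfies $\|\eta\|_\infty\leq\frac5{16}\gamma_p$.
\end{lemma}

Let $t\geq R_p^2$ and $s\in[t/4,3t/4]$. Put $u=t-s\geq R_p^2/4$ and $g=h-P_uh$. Since convolutions commute,
\[
Qg=(\phi-P_u\phi)+(\eta-P_u\eta).
\]
The second term is at most $\frac58\gamma_p$ in absolute value. In the first, the $k$-th Fourier coefficient of $\phi$, $k\neq0$, is multiplied by $1-e^{-2\pi^2k^2u/R_p^2}\geq1-e^{-\pi^2/2}>0.99$.

Let $I$ be the interval centered at $0$ of length $R_p\lfloor\sqrt t/R_p\rfloor\in[\sqrt t/2,\sqrt t]$. It consists of a whole number of periods, so Parseval's identity gives
\[
\|Qg\|_{L^2(I)}\geq\big(0.99-\tfrac58\big)\gamma_p|I|^{1/2}\geq\tfrac13\gamma_p|I|^{1/2}.
\]
The two averages in $Q$ involve translations by at most $R_p/2$, which keep $I$ inside $J=[-\sqrt t,\sqrt t]$. By Minkowski's inequality $\|Qg\|_{L^2(I)}\leq2\|g\|_{L^2(J)}$, and so
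\[
\int_Jg^2\geq\frac{\gamma_p^2|I|}{36}\geq\frac{\gamma_p^2\sqrt t}{72}.
\]
On $J$ the density of $b_s$ is at least $(2\pi s)^{-1/2}e^{-t/(2s)}$. This increases with $s\leq t$, and at $s=t/4$ it equals $e^{-2}\sqrt{2/(\pi t)}>1/(10\sqrt t)$. Hence
\[
\E\big[(h-P_{t-s}h)(b_s)^2\big]\geq\gamma_p^2/720\qquad\text{for all }s\in[t/4,3t/4].
\]
Proposition \ref{identity} now gives $\Var(X_t(h))\geq t\gamma_p^2/360$, and \eqref{lower} follows from \eqref{reduction}.\qed

\subsection{Extraction of a scale: proof of Lemma \ref{filter}}\label{sec:filter}
For $n<p$, both $R_{p-1}$ and $R_p$ are periods of $f_n$, so $Qf_n=0$. Moreover $A_{R_p}f_p=\bar f_p$. Thus
\[
\eta=(A_{R_{p-1}}f_p-f_p)+(A_{R_{p-1}}T-T)+(T-A_{R_p}T).
\]
By \eqref{taylor} and \eqref{sep}, the first term is bounded by $\frac14K_j\gamma_p(R_{p-1}/R_p)^j\leq\gamma_p/16$. By \eqref{taylor} and \eqref{tail}, each of the other two is bounded by $\gamma_p/8$.\qed

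\subsection{The variance identity: proof of Proposition \ref{identity}}
Let $F(x)=\int_0^xf$. Apply It\^o's formula on $[0,t]$ first to $F(b_s)$, and then to $P_{t-s}F(b_s)$, whose drift vanishes by the heat equation:
\begin{align}
F(b_t)&=\int_0^tf(b_s)\,db_s+\tfrac12X_t(f),\label{ito}\\
F(b_t)&=P_tF(0)+\int_0^tP_{t-s}f(b_s)\,db_s.\notag
\end{align}
Subtracting,
\[
X_t(f)=2P_tF(0)-2\int_0^t(f-P_{t-s}f)(b_s)\,db_s .
\]
The integrand grows at most quadratically in $b_s$, uniformly in $s\leq t$, so It\^o's isometry applies and gives the result.\qed

\subsection{Small and large scales: proof of the upper bound \eqref{upper}}
Write $\|\cdot\|_2$ for the $L^2$ norm of a random variable. If $f$ is bounded, then $|F(x)|\leq\|f\|_\infty|x|$, and \eqref{ito} gives
\begin{equation}\label{bounded}
\|X_t(f)\|_2\leq4\|f\|_\infty\sqrt t .
\end{equation}
We apply this to $H$. Since $h_n(0)=0$, we have $\|H\|_\infty\leq K_0\gamma_p(1-\gamma_{\min}^{-1})^{-1}$.

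For the large scales, $|T'(x)|\leq\|T^{(j)}\|_\infty|x|^{j-1}$, because $T'(0)=0$ when $j=2$. By Minkowski's inequality and \eqref{tail}, for $t\leq\lambda R_{p+1}^2$,
\[
\|X_t(T)\|_2\leq\|T^{(j)}\|_\infty\,t^{(j+1)/2}
\leq2K_j\gamma_{p+1}\lambda^{j/2}\sqrt t\leq2\lambda K_j\gamma_{\max}\gamma_p\sqrt t .
\]
Adding the two estimates and using \eqref{reduction} and $\gamma_p\geq1$, we obtain \eqref{upper}.\qed

\section{Proofs of the consequences}
\subsection{Power laws: Theorems \ref{thm1} and \ref{thm3}}
In both theorems \eqref{sep} holds. Given $t\geq1$, choose $p$ with $R_p^2\leq t<R_{p+1}^2$. For every $n$ we have $R_n^{\nu_-}\leq\gamma_{\min}^n\leq\gamma_n\leq\gamma_{\max}^n\leq R_n^{\nu_+}$. Hence $\gamma_p^2\leq t^{\nu_+}$ and $\gamma_{\max}^2\gamma_p^2\geq\gamma_{p+1}^2\geq t^{\nu_-}$. Theorem \ref{main} with $\lambda=1$ gives
\[
\frac{t^{1+\nu_-}}{360\gamma_{\max}^2}\leq\E\big[(y_t\cdot e_2)^2\big]\leq C(1)\,t^{1+\nu_+}.
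\]
Theorem \ref{thm1} follows by taking logarithms. Theorem \ref{thm3} is the case $\nu_-=\nu_+=\alpha$, in which $\gamma_{\max}<\rho^2$.\qed

\subsection{The time-dependent exponent: Theorem \ref{thm2}}
Let $p=p(t)$. Since $1\leq\Lambda(\gamma_{\min})\leq\Lambda(z)<t$, this index is well defined and
\[
R_p^2\leq t\leq\Lambda(z)R_{p+1}^2\leq\Lambda(z)\rho_{\max}^2R_p^2 .
\]
Theorem \ref{main} with $\lambda=\Lambda(z)$ gives \eqref{two-a}, because $(1-\gamma_{\min}^{-1})^{-1}\leq2$. Next, $\gamma_p^2=(R_p^2)^{\nu(t)}$, and $0\leq\nu(t)\leq2$ by Hypothesis \ref{H2}. Therefore
\[
\big(\Lambda(z)\rho_{\max}^2\big)^{-2}\,t^{\nu(t)}\leq\gamma_p^2\leq t^{\nu(t)},
\]
which turns \eqref{two-a} into \eqref{two-b}.\qed

\subsection{Effective diffusivities: proof of \eqref{eff}}\label{sec:eff}
Let $n\geq1$. The operator $A=A_{R_{n-1}}$ is symmetric on $L^2(\R/R_n\Z)$ and $AH^{n-1}$ is constant. Hence $\Cov(H^{n-1},f_n)=\Cov(H^{n-1},f_n-Af_n)$. By the triangle inequality, $\Var(H^{n-1})^{1/2}\leq\sum_{k<n}\gamma_k\leq\gamma_n/(\gamma_{\min}-1)$. Using \eqref{taylor} with $j=1$,
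\[
\big|\Var(H^n)-\Var(H^{n-1})-\gamma_n^2\big|
\leq2\cdot\frac{\gamma_n}{\gamma_{\min}-1}\cdot\frac{K_1\gamma_n}{4\rho_{\min}}\leq\epsilon\gamma_n^2 .
\]
Summing over $1\leq n\leq p$, with $\Var(H^0)=\gamma_0^2$, proves \eqref{eff}.\qed

\end{document}
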